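\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{An elementary proof of gradability over artinian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a $\Z$-graded right artinian ring. Dugas proved that all finitely generated right $R$-modules are gradable if the finitely generated indecomposable graded modules have bounded graded length, and deduced that finite representation type can be tested on gradable modules. We give a short elementary proof of this theorem. It rests on a linear criterion: a finitely generated module is gradable exactly when it carries a sequence of additive endomorphisms that runs from $0$ to $1$ and is compatible with the grading of $R$. The criterion also recovers Dugas's characterization of gradability by pure-projectivity, and answers his question on approximations by gradable modules.
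\end{abstract}

\maketitle

\section{Introduction}

Let $R=\bigoplus_{j\in\Z}R_j$ be a right artinian ring with a $\Z$-grading. A right $R$-module is \emph{gradable} if it can be given the structure of a graded $R$-module. The \emph{graded length} of a nonzero finitely generated (f.g.) graded module is $b-a+1$, where $a$ and $b$ are the lowest and highest degrees in which it is nonzero. Write $G_R$ for the supremum of the graded lengths of the f.g.\ indecomposable graded modules. This note concerns the relations among four conditions, which we label as in \cite{D}.

\begin{itemize}
\item[(F1)] $R$ has finite representation type.
\item[(F2)] The f.g.\ indecomposable $R$-modules that are gradable fall into finitely many isomorphism classes.
\item[(F3)] $G_R<\infty$.
\item[(F4)] All f.g.\ right $R$-modules are gradable.
\end{itemize}

For artin algebras, Gordon and Green \cite{GG} derived (F1) and (F4) from (F2), and suggested that (F3) should already imply (F4). Camillo and Fuller \cite{CF} asked whether the results of Gordon and Green hold over right artinian rings. Dugas settled both problems with the following theorem, of which we give a new proof.

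\begin{theorem}[Dugas {\cite[Theorem 1.1]{D}}]\label{thm:main}
For a $\Z$-graded right artinian ring $R$, condition \textup{(F3)} implies \textup{(F4)}. Moreover, \textup{(F1)} and \textup{(F2)} are equivalent, and they imply \textup{(F4)}.
\end{theorem}

The proof in \cite{D} passes through the pull-up $pN$ of a f.g.\ module $N$. It first shows that $pN$ is pure-projective, by combining the vanishing of certain extension groups with a criterion from the model theory of modules. It then deduces that $N$ is gradable, using the description in \cite{CF} of the radical of the endomorphism ring of an indecomposable graded module. For artin algebras, Bouhada and Laaraj \cite{BL} have recently given a short proof of the results of Gordon and Green. Their argument uses almost split maps and the Harada--Sai lemma, and it requires a bound on composition lengths, which is a stronger hypothesis than (F3).

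We need none of these tools. The one result we quote is the basic finiteness property of graded artinian rings (Theorem~\ref{thm:CF}). Our starting point is that a grading is determined by the projections $e_i$ onto the parts of degree at most $i$. We keep the linear conditions satisfied by the $e_i$, discard the requirement that they be commuting idempotents, and call the resulting object a \emph{cutoff} (Definition~\ref{def:cutoff}). Cutoffs are easy to move from one module to another, and a count of lengths shows that nothing has been lost.

\begin{theorem}[see Theorem~\ref{thm:criterion}]
A f.g.\ module over a graded right artinian ring has a grading concentrated in degrees $[1,n]$ if and only if it has an $n$-cutoff.
\end{theorem}

Two ideas are borrowed. As in the proof of \cite[Proposition 4.1]{D}, we decompose the submodule of $pN$ generated by a finite range of degrees. Restricting a pull-up to a finite region is also the method behind the analogous density theorem for locally support-finite Galois coverings, due to Dowbor, Lenzing and Skowro\'nski \cite{DLS,DS}. Secondly, our count of lengths is modelled on the usual proof of Fitting's lemma.

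Section 2 fixes notation. We prove the criterion in Section 3 and deduce Theorem~\ref{thm:main} in Section 4. Section 5, which is not needed for the main theorem, recovers \cite[Theorem 1.2]{D} and answers \cite[Question 7.5]{D}.

\section{Background on gradings and pull-ups}

Throughout, $R$ is a $\Z$-graded right artinian ring, modules are right modules, and maps are composed from right to left. A \emph{grading} of a module $N$ is a decomposition $N=\bigoplus_{i\in\Z}N_i$ into additive subgroups with $N_iR_j\subseteq N_{i+j}$. It is \emph{concentrated in degrees $[a,b]$} if $N_i=0$ for $i\notin[a,b]$. Homomorphisms are not required to respect gradings.

\begin{theorem}[Camillo and Fuller \cite{CF}]\label{thm:CF}
The ring $R_0$ is right artinian, and $R$ is finitely generated as a right $R_0$-module.
\end{theorem}

Thus every f.g.\ $R$-module has finite length over $R_0$, and we write $\ell$ for length over $R_0$. In particular, a grading of a f.g.\ module has only finitely many nonzero components, so after a shift it is concentrated in degrees $[1,n]$ for some $n\geq1$. We fix $d\geq0$ such that $R_j=0$ whenever $|j|>d$.

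The \emph{pull-up} of a module $N$ (see \cite{BG} and \cite[Section 2]{D}) is the graded module
$$pN=\bigoplus_{i\in\Z}Nt^i,\qquad (xt^i)r=(xr)t^{i+j}\quad\text{for } x\in N,\ r\in R_j,$$
where $t^i$ is a formal symbol marking the degree. The map $\delta:pN\to N$ given by $\delta(xt^i)=x$ is $R$-linear. For $n\geq 1$, let
$$Y_n(N)=\sum_{i=-d}^{n+d}(Nt^i)R\ \subseteq\ pN.$$
This is a graded submodule, since it has homogeneous generators. If $N$ is f.g., then each $Nt^i$ is f.g.\ over $R_0$, so $Y_n(N)$ is f.g.

\section{Cutoffs and gradable modules}

\begin{definition}\label{def:cutoff}
Let $n\geq1$. An \emph{$n$-cutoff} on a module $N$ is a sequence $(e_i)_{i\in\Z}$ of additive maps $N\to N$ such that
\begin{itemize}
\item[(C1)] $e_i=0$ for $i\leq0$, and $e_i=1$ for $i\geq n$;
\item[(C2)] $e_{i+j}(xr)=e_i(x)r$ for all $i,j\in\Z$, $x\in N$ and $r\in R_j$.
\end{itemize}
\end{definition}

Taking $j=0$ in (C2) shows that each $e_i$ is $R_0$-linear. Note also that if the sequences $(a_i)$ and $(b_i)$ satisfy (C2), then so do $(a_{i+1})$ and $(a_ib_i)$.

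\begin{theorem}\label{thm:criterion}
A f.g.\ module $N$ has a grading concentrated in degrees $[1,n]$ if and only if it has an $n$-cutoff.
\end{theorem}

\begin{proof}
Given such a grading, the projections onto $\bigoplus_{k\leq i}N_k$ along $\bigoplus_{k>i}N_k$ form an $n$-cutoff.

Conversely, among the $n$-cutoffs on $N$ choose one, $(e_i)$, for which $\sum_{i=1}^n\ell(\im e_i)$ is least, and put
$$v_i=e_{i+n}\cdots e_{i+1}e_i .$$
The sequence $(v_i)$ satisfies (C2) by the observation above. It satisfies (C1) because its last factor is $0$ for $i\leq 0$, and all its factors are $1$ for $i\geq n$. So $(v_i)$ and $(v_i^2)$ are $n$-cutoffs. Furthermore $v_i=v_{i+1}e_i$: both sides vanish if $i\leq0$, and $e_{i+n+1}=1$ if $i>0$. It follows that
$$\im v_i\subseteq\im v_{i+1}\qquad\text{and}\qquad \ell(\im v_i^2)\leq\ell(\im v_i)\leq\ell(\im e_i).$$
By the choice of $(e_i)$, these inequalities are equalities for $1\leq i\leq n$, and by (C1) they are equalities for all other $i$. Hence $v_i$ is injective on $\im v_i$, that is, $\im v_i\cap\ker v_i=0$. Since the lengths of $\im v_i$ and $\ker v_i$ add up to $\ell(N)$, we obtain
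$$N=\im v_i\oplus\ker v_i\qquad\text{for all } i.$$

Now set
$$N_i=\im v_i\cap\ker v_{i-1}.$$
By (C1), $N_i=0$ for $i\notin[1,n]$. Intersecting $N=\im v_{i-1}\oplus\ker v_{i-1}$ with $\im v_i$, which contains the first summand, gives $\im v_i=\im v_{i-1}\oplus N_i$. As $v_0=0$ and $v_n=1$, we conclude that $N=N_1\oplus\cdots\oplus N_n$. Finally, (C2) gives $(\im v_i)R_j\subseteq\im v_{i+j}$ and $(\ker v_{i-1})R_j\subseteq\ker v_{i+j-1}$, so $N_iR_j\subseteq N_{i+j}$.
\end{proof}

As a first application we reprove a part of \cite[Proposition 7]{CF}.

\begin{corollary}\label{cor:summand}
Direct summands of f.g.\ gradable modules are gradable.
\end{corollary}

\begin{proof}
Let $M$ be f.g.\ and gradable, so that it has an $n$-cutoff $(c_i)$ for some $n$. If $\iota:N\to M$ and $\pi:M\to N$ are homomorphisms with $\pi\iota=1$, then $(\pi c_i\iota)$ is an $n$-cutoff on $N$. Apply Theorem~\ref{thm:criterion}.
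\end{proof}

\section{The theorem of Dugas}

It remains to produce cutoffs. The next proposition lets us take them from $Y_n(N)$, or from any module through which the restriction of $\delta$ to $Y_n(N)$ factors.

\begin{proposition}\label{prop:transfer}
Let $N$ be a module and let $n\geq1$. Suppose that $\delta|_{Y_n(N)}=fg$ for homomorphisms $g:Y_n(N)\to M$ and $f:M\to N$. If $M$ has an $n$-cutoff, then so does $N$.
\end{proposition}

Before checking this, we show how the main theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (F3) or (F2). We claim that there is a single $n\geq 1$ such that every f.g.\ gradable module $Y$ has a grading concentrated in degrees $[1,n]$.

Under (F3), take $n\geq G_R$. Choose a grading of $Y$, write $Y$ as a finite direct sum of indecomposable graded modules, and shift each summand separately into degrees $[1,n]$.

Under (F2), let $M_1,\dots,M_s$ represent the f.g.\ indecomposable modules that are gradable, and take $n$ so large that each $M_k$ has a grading concentrated in degrees $[1,n]$. Write $Y$ as a finite direct sum of indecomposable $R$-modules. By Corollary~\ref{cor:summand}, each summand is isomorphic to some $M_k$. This proves the claim.

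Now let $N$ be any f.g.\ module. The module $Y_n(N)$ is f.g.\ and gradable, so it has an $n$-cutoff by the claim and Theorem~\ref{thm:criterion}. Proposition~\ref{prop:transfer}, with $M=Y_n(N)$ and $g=1$, yields an $n$-cutoff on $N$. Hence $N$ is gradable by Theorem~\ref{thm:criterion}.

Thus each of (F3) and (F2) implies (F4). Since (F2) and (F4) together give (F1), and (F1) obviously gives (F2), the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $(c_i)$ be an $n$-cutoff on $M$, and let $I=[-d,n+d]$. For $x\in N$ define
$$e_i(x)=\begin{cases}0&\text{if } i<-d,\\ fc_ig(xt^i)&\text{if } i\in I,\\ x&\text{if } i>n+d.\end{cases}$$
Condition (C1) holds because it holds for $(c_i)$ and $fg(xt^i)=x$ for $i\in I$.

For (C2), let $r\in R_j$; we may assume that $|j|\leq d$. If $i$ and $i+j$ both lie in $I$, then
$$e_{i+j}(xr)=fc_{i+j}g\big((xt^i)r\big)=fc_{i+j}\big(g(xt^i)r\big)=\big(fc_ig(xt^i)\big)r=e_i(x)r.$$
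Otherwise $i$ and $i+j$ are both negative or both greater than $n$. By (C1), the two sides of (C2) are then both $0$ or both $xr$.
\end{proof}

\section{A question on approximations}

A module is \emph{pure-projective} if it is a direct summand of a direct sum of finitely presented modules. A \emph{right approximation of $N$ by f.g.\ gradable modules} is a homomorphism $f:M\to N$, with $M$ f.g.\ and gradable, through which every homomorphism from a f.g.\ gradable module to $N$ factors. The equivalence of (1)--(3) below is \cite[Theorem 1.2]{D}. Whether (4) implies (1) was asked in \cite[Question 7.5]{D}, where the case of artin algebras is deduced from Auslander--Reiten theory.

\begin{corollary}
The following are equivalent for a f.g.\ module $N$.
\begin{enumerate}
\item $N$ is gradable.
\item As an ungraded module, $pN$ is a direct sum of countably infinitely many copies of $N$.
\item $pN$ is pure-projective.
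\item $N$ has a right approximation by f.g.\ gradable modules.
\end{enumerate}
\end{corollary}

\begin{proof}
$(1)\Rightarrow(2)$. If $N=\bigoplus_kN_k$ is a grading, then $pN$ is the direct sum over $m\in\Z$ of the graded submodules $\bigoplus_kN_kt^{k+m}$, and $\delta$ maps each of them isomorphically onto $N$.

$(2)\Rightarrow(3)$. The ring $R$ is right noetherian, so $N$ is finitely presented.

$(3)\Rightarrow(1)$. Write $pN$ as a direct summand of a direct sum of f.g.\ modules. The f.g.\ submodule $Y_1(N)$ lies in a finite subsum. Projecting onto this subsum and then onto $pN$ gives an endomorphism $h$ of $pN$ that has f.g.\ image and fixes $Y_1(N)$ pointwise. Let $a_i(x)$ be the coefficient of $t^i$ in $h(xt^i)$. Then $(a_i)$ satisfies (C2), and $a_i=1$ for $0\leq i\leq d$. Since $\im h$ involves only finitely many degrees, there is an $n\geq1$ with $a_i=0$ for all $i\leq-n$.

Put $b_i=a_i$ for $i\leq d$ and $b_i=1$ for $i>d$. Two indices differing by at most $d$ are either both at most $d$ or both positive, so $(b_i)$ still satisfies (C2). Hence $(b_{i-n})$ is an $n$-cutoff, and $N$ is gradable by Theorem~\ref{thm:criterion}.

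$(1)\Rightarrow(4)$. The identity of $N$ is such an approximation.

$(4)\Rightarrow(1)$. Let $f:M\to N$ be an approximation, and choose $n$ such that $M$ has an $n$-cutoff. As $Y_n(N)$ is f.g.\ and gradable, $\delta|_{Y_n(N)}$ factors through $f$. Now apply Proposition~\ref{prop:transfer} and Theorem~\ref{thm:criterion}.
\end{proof}

The proof shows that (3) may be read in either the graded or the ungraded category: the decomposition in $(1)\Rightarrow(2)$ is graded, while $(3)\Rightarrow(1)$ uses only the ungraded condition. Our method does not decide whether (F4) implies (F3), which is \cite[Question 7.6]{D}.

\end{document}
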